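\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\ac{\mathcal{AC}}\def\ee{\mathcal{E}}\def\eps{\varepsilon}\def\ffi{\varphi}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{Convexity and Heisenberg Uniqueness Pairs for two lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaming and Kellay proved that certain planar curves form a Heisenberg Uniqueness Pair with two lines, for a set of angles of positive measure. We show that a simple curve with piecewise H\"older continuous tangent has this property for almost all angles if and only if it is convex. For a closed convex curve, with no smoothness assumed, we characterize the angles that work. For the cusp $y=|x|^\alpha$, $0<\alpha<1$, uniqueness fails exactly when the ratio of the two slopes lies in $(\alpha,1/\alpha)$. Finally, there are non-convex $C^1$ curves for which uniqueness holds on a dense set of angles.
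\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with deciding when a measure on a planar curve is determined by the values of its Fourier transform on two lines. For a curve $\Gamma\subset\R^2$, let $\ac(\Gamma)$ be the space of finite complex measures on $\Gamma$ that are absolutely continuous with respect to arc length, and write $\widehat\mu(\xi)=\int e^{-i\langle x,\xi\rangle}\,d\mu(x)$. The following notion is due to Hedenmalm and Montes-Rodr\'iguez \cite{HMR}.

\medskip
\noindent{\bf Definition.} {\sl $(\Gamma,\Lambda)$ is a \emph{Heisenberg Uniqueness Pair} (HUP) if no nonzero $\mu\in\ac(\Gamma)$ has $\widehat\mu=0$ on $\Lambda$.}
\medskip

Let $\ell_\theta=\R(\cos\theta,\sin\theta)$, and let $\ee(\Gamma)$ be the set of pairs of distinct angles $\theta_1,\theta_2\in[0,\pi)$ for which $(\Gamma,\ell_{\theta_1}\cup\ell_{\theta_2})$ is a HUP.

The circle and the parabola were treated by Lev \cite{Le} and Sj\"olin \cite{Sj1,Sj2}. Jaming and Kellay \cite{JK} turned the question into one about a dynamical system on $\Gamma$. Their main theorem states that $\ee(\Gamma)$ has positive measure for graphs of $|t|^\alpha$, hyperbolas, polygons and ellipses, the proof for polygons being given in the convex case. They obtained the same conclusion for closed convex $C^4$ curves with non-vanishing curvature. They determined $\ee(\Gamma)$ for conics and for $\alpha\geq1$, and left its description open for $\alpha<1$. Gr\"ochenig and Jaming \cite{GJ} then proved that two generic hyperplanes suffice for all finite measures on a quadric. Further special curves are studied in \cite{GS}, and \cite{Wa} gives an account of recent work on lattice crosses.

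We call a curve \emph{convex} if it is contained in the boundary of a convex set with non-empty interior. We write $C^{1+}$ for maps whose derivative is locally H\"older continuous. A \emph{simple piecewise $C^{1+}$ curve} is the image of an interval or a circle under a continuous one-to-one map that is piecewise $C^{1+}$ with non-vanishing derivative.

\medskip
\noindent{\bf Main Theorem.} {\sl
\begin{enumerate}
\item Let $\Gamma$ be convex. For every $\theta_1$ outside a countable set, $(\theta_1,\theta_2)\in\ee(\Gamma)$ for all but countably many $\theta_2$.
\item Let $\Gamma$ be a simple piecewise $C^{1+}$ curve. Then
$$\ee(\Gamma)\text{ has full measure}\iff\ee(\Gamma)\text{ is dense}\iff\Gamma\text{ is convex}.$$
\item Let $\Gamma$ be the graph of $|t|^\alpha$, $0<\alpha<1$, and let $\theta_1\ne\theta_2$. Then $(\theta_1,\theta_2)\notin\ee(\Gamma)$ if and only if $\theta_1,\theta_2\notin\{0,\pi/2\}$ and
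$$\alpha<\frac{\tan\theta_1}{\tan\theta_2}<\frac1\alpha .$$
\item There is a non-convex $C^1$ Jordan curve for which $\ee(\Gamma)$ is dense.
\end{enumerate}}
\medskip

Behind (i) is an exact criterion, Theorem \ref{th:convex}: for a closed convex curve, uniqueness holds if and only if the finite orbits fill a set of length zero. This covers convex polygons, even when a side is orthogonal to one of the lines. Together with (iii) and the cases settled in \cite{JK}, it describes $\ee(\Gamma)$ for every family treated there. Convexity cannot be omitted for polygons, since some have $\ee(\Gamma)=\emptyset$ (Section \ref{sec:examples}). Part (iv) shows that (ii) is false for $C^1$ curves. We do not know whether full measure alone forces a $C^1$ curve to be convex.

The dynamical system on a convex curve goes back to John's work on the Dirichlet problem for the wave equation \cite{Jo}. It is also called the chess billiard, and its monotonicity in the angles is known \cite{NT}. Our non-uniqueness results use alternating sums along broken lines, the ``lightning bolts'' of approximation theory \cite{MO}, weighted by an invariant density of an expanding map. Such densities were used for lattice crosses in \cite{HMR,CHM}. The proof of (iv) is inspired by Avila and Bochi \cite{AB}.

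As in \cite{JK}, the results can be restated in two ways. The first is of Cram\'er-Wold type: on a simple piecewise $C^{1+}$ curve, almost every pair of projections determines the absolutely continuous measures exactly when the curve is convex. The second concerns the fractional Schr\"odinger equation $i\partial_yF=|D_x|^\alpha F$, $0<\alpha<1$. Its solutions with $F(\cdot,0)\in\widehat{L^1}$ are determined by their values on two lines $x=v_1y$ and $x=v_2y$, $0<v_1<v_2$, exactly when $v_1\leq\alpha v_2$.

Section \ref{sec:tech} contains two general lemmas. Parts (i) to (iv) are then proved in Sections \ref{sec:convex} to \ref{sec:c1}, in this order.

\section{Technical lemmas}\label{sec:tech}

\subsection{Projections}
Let $\pi_\theta(x)=x_1\cos\theta+x_2\sin\theta$. The function $t\mapsto\widehat\mu(t\cos\theta,t\sin\theta)$ is the Fourier transform of the push-forward $(\pi_\theta)_*\mu$. Given $\theta_1\neq\theta_2$, let $X,Y$ be nonzero multiples of $\pi_{\theta_1},\pi_{\theta_2}$. We say that $\mu$ is \emph{invisible} if $X_*\mu=Y_*\mu=0$. Thus $(\theta_1,\theta_2)\in\ee(\Gamma)$ means that $0$ is the only invisible measure in $\ac(\Gamma)$. It is enough to consider real measures, and we may make affine changes of coordinates.

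\begin{lemma}\label{lem:single}
Let $X_*\mu=0$, and let $W$ be a relatively open subset of $K=\operatorname{supp}\mu$. If each level line of $X$ through a point of $W$ meets $K$ only at that point, then $W=\emptyset$.
\end{lemma}

\begin{proof}
Every compact $C\subset W$ equals $K\cap X^{-1}(X(C))$, so $\mu(C)=0$.
\end{proof}

\subsection{Expanding moves}
A \emph{move} over an interval $I$ is a sequence of $C^{1+}$ maps $P_1,\dots,P_{2n}:I\to\Gamma$ with non-vanishing derivatives such that
$$Y(P_1(y))=y,\qquad X\circ P_{2i-1}=X\circ P_{2i},\qquad Y\circ P_{2i}=Y\circ P_{2i+1}.$$
Its \emph{end map} is $M=Y\circ P_{2n}$. For $\nu\in L^1(I)$, the measure $[\nu]=\sum_i(-1)^{i-1}(P_i)_*\nu$ belongs to $\ac(\Gamma)$, and
\begin{equation}\label{eq:tele}
X_*[\nu]=0,\qquad Y_*[\nu]=\nu-M_*\nu .
\end{equation}
The move is \emph{upward} if $M(y)>y$ on $I$ and \emph{downward} if $M(y)<y$ on $I$. It is \emph{expanding} for a smooth positive weight $\rho$ if $\rho(M(y))|M'(y)|>\rho(y)$ on $I$.

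\begin{lemma}\label{lem:moves}
Let a compact interval $I$ be cut into finitely many intervals $I_k$. Assume that each $\overline{I_k}$ carries a move with end map taking values in $I$, and that these moves are expanding for a common weight. Assume also that one move is upward and the others are downward, and that the range of the last map of the upward move is disjoint from the ranges of all the other maps. Then $(\theta_1,\theta_2)\notin\ee(\Gamma)$.
\end{lemma}

\begin{proof}
The end maps define a map $T:I\to I$. In the coordinate $\int\rho$, it has finitely many branches, each $C^{1+}$ up to the endpoints, and $\inf|T'|>1$. Such a map has an absolutely continuous invariant probability measure $\nu$ (see \cite{LY} for $C^2$ branches and \cite{Ke} for $C^{1+}$ branches). By \eqref{eq:tele}, $\mu=\sum_k[\nu|_{I_k}]$ is invisible. Since $\int(T(y)-y)\,d\nu=0$, the interval of the upward move has positive mass. Hence $\mu\neq0$ on the range of its last map.
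\end{proof}

\section{Convex curves}\label{sec:convex}

\subsection{Closed curves}
Let $\Gamma$ bound a compact convex set with non-empty interior. The two supporting lines orthogonal to $\ell_\theta$ meet $\Gamma$ in two \emph{faces}, each a point or a segment. Let $F_\theta$ be their union. For $x\notin F_\theta$, let $\Phi_\theta(x)$ be the other point of $\Gamma$ with the same image under $\pi_\theta$. For $x\in F_\theta$, put $\Phi_\theta(x)=x$.

The set $\Gamma\setminus F_\theta$ consists of the graphs of a convex and a concave function. Hence $\Phi_\theta$ preserves sets of length zero. Moreover $(\pi_\theta)_*\mu=0$ if and only if
\begin{equation}\label{eq:anti}
(\Phi_\theta)_*\mu=-\mu\ \text{ on }\Gamma\setminus F_\theta,\quad\text{and both faces have mass }0.
\end{equation}
Write $\Phi_j=\Phi_{\theta_j}$ and $F_j=F_{\theta_j}$. An \emph{orbit} is an orbit of the group generated by $\Phi_1$ and $\Phi_2$. If we join $x$ to $\Phi_j(x)$ whenever $x\notin F_j$, each orbit becomes a path or a cycle of even length. The ends of the paths are the points of $F_1\cup F_2$.

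We use two classical facts about an orientation preserving circle homeomorphism \cite[Chapter 11]{KH}. If its rotation number is irrational, it has exactly one invariant probability measure. If its rotation number is $p/q$ in lowest terms, then all periodic points have period $q$, and they carry every finite invariant measure.

\begin{theorem}\label{th:convex}
$(\theta_1,\theta_2)\in\ee(\Gamma)$ if and only if the union of the finite orbits has length zero.
\end{theorem}

\begin{proof}
Suppose that this union has positive length. Select the first point of each finite orbit in a parametrization of $\Gamma$, and sort the selected points by the shape of their orbit and the faces it meets. One of these countably many classes, $W$, has positive length. There are group elements $w_1=\mathrm{id},w_2,\dots,w_k$ such that $w_1x,\dots,w_kx$ lists the orbit of each $x\in W$. Give them signs $\eps_i$ that alternate along the path or cycle. Take a nonzero $\nu\in\ac(\Gamma)$ carried by $W$, with total mass $0$. Then $\sum\eps_i(w_i)_*\nu$ is nonzero and satisfies \eqref{eq:anti} for both angles.

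Conversely, suppose that the union has length zero, and let $\mu\in\ac(\Gamma)$ be real and invisible. By \eqref{eq:anti}, $|\mu|$ is invariant under $\Phi_1$ and $\Phi_2$. An infinite orbit that meets $F_1\cup F_2$ is a ray. The $n$-th points of the rays starting in $F_j$ form, for $n=1,2,\dots$, disjoint sets of equal $|\mu|$-measure, which must be $0$. So $\mu$ is carried by the infinite orbits that avoid $F_1\cup F_2$.

As in \cite{NT}, redefine $\Phi_j$ on each face as the symmetry about its midpoint. This gives orientation reversing homeomorphisms $\Psi_j$ with $(\Psi_j)_*\mu=-\mu$. Thus $\Psi_2\Psi_1$ preserves the positive and negative parts of $\mu$. If its rotation number is irrational, these two parts are proportional and mutually singular, and they have the same mass, so they vanish. If it is rational, they are carried by periodic points. A periodic point whose orbit avoids $F_1\cup F_2$ has a finite orbit, so again $\mu=0$.
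\end{proof}

Call $\theta$ \emph{regular} if $\Gamma$ contains no segment orthogonal to $\ell_\theta$. All but countably many angles are regular. For regular angles $\Phi_2\Phi_1$ is a homeomorphism, and the criterion says that its periodic points have length zero. For a convex polygon this map is piecewise affine, so the criterion says that there is no interval of periodic points.

\begin{proposition}\label{prop:count}
If $\theta_1$ is regular, then $(\theta_1,\theta)\in\ee(\Gamma)$ for all but countably many $\theta$.
\end{proposition}

\begin{proof}
Identify $\Gamma$ with $\R/\Z$. Let $\theta\neq\theta'$ be regular angles such that $\Phi_\theta\Phi_1$ and $\Phi_{\theta'}\Phi_1$ have the same rotation number $p/q$ modulo $1$. We claim that these maps have at most two common periodic points.

A fixed point of $\Psi=\Phi_{\theta'}\Phi_\theta$ lies in $F_\theta\cap F_{\theta'}$, so there are at most two. If there are two, $\Phi_\theta$ exchanges the two complementary arcs, reverses orientation, and conjugates $\Psi$ to $\Psi^{-1}$. Then $\Psi$ moves points in the same direction on both arcs. So in all cases, after exchanging $\theta$ and $\theta'$ if necessary, $\Psi$ has a lift with $s\leq\tilde\Psi(s)<s+1$.

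Let $G$ be a lift of $\Phi_\theta\Phi_1$. Then $H=\tilde\Psi G$ is a lift of $\Phi_{\theta'}\Phi_1$. Unless $G(s)$ is fixed by $\tilde\Psi$, we have
$$G^q(s)<H^q(s)<G^q(s)+q.$$
At a common periodic point, however, $H^q(s)-G^q(s)$ is $q$ times the difference of the rotation numbers of the lifts, so it lies in $q\Z$. This proves the claim.

For each $p/q$, the corresponding sets of periodic points are therefore disjoint up to finite sets. Only countably many of them can have positive length.
\end{proof}

The set of $(x,\theta_1,\theta_2)$ with regular angles and $x$ periodic is Borel. Hence $\ee(\Gamma)$ has full measure, by Fubini's theorem.

\subsection{Unbounded curves}
Let $\Gamma$ bound an unbounded closed convex set $K$. Then every pair of distinct regular angles belongs to $\ee(\Gamma)$.

Indeed, if $K$ contains a half-line orthogonal to $\ell_{\theta_j}$, then $\pi_{\theta_j}$ is one-to-one on $\Gamma$. Otherwise $\Phi_1$ and $\Phi_2$ are continuous involutions, and $\Phi_2\Phi_1$ preserves $|\mu|$ for every invisible $\mu$. If $K$ is a strip, this map is a non-trivial translation of each boundary line. If not, it is an increasing homeomorphism of $\Gamma\simeq\R$ with at most one fixed point. In both cases it has no nonzero finite invariant measure without atoms.

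Since $\ee$ can only grow when $\Gamma$ shrinks, part (i) of the Main Theorem is proved.

\section{Non-convex curves}

\subsection{Three collinear points}
The next two statements complete the proof of part (ii).

\begin{lemma}
A simple piecewise $C^{1+}$ curve that is not convex crosses some line transversally at three smooth points.
\end{lemma}

\begin{proof}
Some $p\in\Gamma$ is interior to the convex hull of $\Gamma$. By Steinitz's theorem, $p$ is interior to a triangle or a convex quadrilateral with vertices on $\Gamma$. In the second case, move $p$ slightly along $\Gamma$ if it lies on both diagonals. In either case we get four points of $\Gamma$, one of them interior to the triangle formed by the others.

Name these points $q_1,\dots,q_4$ in their order along $\Gamma$. The segments $[q_1,q_3]$ and $[q_2,q_4]$ are disjoint, so a whole strip of parallel lines separates them. Each of these lines meets $\Gamma$ three times. By Sard's theorem, almost all of them do so transversally and at smooth points.
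\end{proof}

\begin{theorem}\label{th:three}
If $\Gamma$ contains three disjoint $C^{1+}$ arcs that cross a line transversally, then $\ee(\Gamma)$ misses a non-empty open set.
\end{theorem}

\begin{proof}
Take coordinates $(x,y)$ in which the line is $x=0$. The line $x+my=c$ meets the arc $\Gamma_i$ at height $y_i(c,m)$, where $y_0<y_1<y_2$ are $C^1$ functions near $(0,0)$. Implicit differentiation gives
\begin{equation}\label{eq:burgers}
\partial_my_i=-y_i\,\partial_cy_i .
\end{equation}
Put $D=y_2-y_0$ and $r=(y_1-y_0)/D\in(0,1)$.

Let $X=x+m_1y$ and $Y=x+m_2y$, with $m_1,m_2$ small and $\eps=m_2-m_1>0$. Following a level line of $X$ from $\Gamma_i$ to $\Gamma_j$ is a move. Its end map is $M_{ij}=\phi_j\phi_i^{-1}$, where $\phi_i(c)=c+\eps y_i(c,m_1)$. It is upward if $i<j$ and downward if $i>j$.

\smallskip
\noindent{\bf First case.} {\sl $\partial_cr$ does not vanish identically near $(0,0)$.}

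After an affine change of coordinates, $\partial_cr(0,0)\ne0$. Let $a_{ij}$ and $a'_{ij}$ be the values of $y_j-y_i$ and $\partial_c(y_j-y_i)$ at $(0,0)$. For the weight $\rho(Y)=e^{\lambda Y}$,
$$\log\frac{\rho(M_{ij})M_{ij}'}{\rho}=\eps\bigl(\lambda a_{ij}+a_{ij}'+o(1)\bigr)\qquad\text{as }(Y,m_1,m_2)\to0.$$
By assumption $a'_{01}/a_{01}\neq a'_{02}/a_{02}$. Choose $-\lambda$ strictly between these two numbers. Then near $0$ either $M_{01}$ and $M_{20}$ are both expanding, or $M_{02}$ and $M_{10}$ are.

Call the upward one $U$ and the downward one $S$. Apply Lemma \ref{lem:moves}, with $U$ on $[S(0),0)$ and $S$ on $[0,U(0)]$. Uniqueness fails for all small $m_1<m_2$.

\smallskip
\noindent{\bf Second case.} {\sl $r=r(m)$ near $(0,0)$.}

Apply $\partial_m+y_1\partial_c$ to $y_1=(1-r)y_0+ry_2$. By \eqref{eq:burgers}, we get $r'=r(1-r)\partial_cD$. So $D$ is affine in $c$. Also $\partial_mD=-\partial_c(Dy_0+D^2/2)$, so $Dy_0$ is a polynomial in $c$ of degree at most $2$.

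Hence, for every small $m$, a fixed subarc of $\Gamma_0$ satisfies a non-trivial equation of degree at most $2$ whose quadratic part is divisible by $x+my$. If this subarc were not straight, it would lie on a unique non-degenerate conic. The quadratic part of that conic would have infinitely many linear factors, which is absurd. So $y_0$ is affine in $c$, and then so are $y_1$ and $y_2$. Since $r$ does not depend on $c$, the three arcs lie locally on concurrent or parallel lines.

It follows that $A=M_{01}$ and $B=M_{02}$ are affine maps with a common fixed point, or are both translations. In particular they commute. For $\nu\ne0$ supported near $0$, the measure
$$[\nu-B_*\nu]_{01}-[\nu-A_*\nu]_{02}$$
is invisible by \eqref{eq:tele}, and it is nonzero on $\Gamma_1$. Again uniqueness fails for all small $m_1<m_2$.
\end{proof}

\subsection{Two examples}\label{sec:examples}
If $a_j$ is orthogonal to $\ell_{\theta_j}$, the Fourier transform of
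$$\mu=\nu*(\delta_0-\delta_{a_1})*\cdots*(\delta_0-\delta_{a_k})$$
vanishes on $\ell_{\theta_1}\cup\dots\cup\ell_{\theta_k}$. If $\nu\ne0$ has compact support and all $a_j\ne0$, then $\mu\neq0$. Let $\nu$ be arc length on a short horizontal segment.

\smallskip
\noindent{\bf Example.} If every $a_j$ has height $1$, then $\mu$ lives on $k+1$ equally spaced parallel segments. Their length can be bounded in terms of the angles between the $a_j$ and the horizontal. Take a simple polygon containing $k+1$ such combs, long and thin, in $k+1$ equally spaced directions. Given any $k$ lines, one comb makes an angle at least $\pi/(2k+2)$ with all their normals. So this polygon forms a HUP with no set of $k$ lines through the origin.

\smallskip
\noindent{\bf Example.} Let $\Gamma$ consist of four short horizontal segments centered at $(0,0)$, $(1,1)$, $(-2,2)$ and $(-1,3)$. No line meets three of them. Taking $a_1,a_2$ of heights $1$ and $2$ shows that $\ee(\Gamma)$ misses an open set. So the converse of Theorem \ref{th:three} fails for disconnected curves.

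\section{The graph of $|t|^\alpha$, $0<\alpha<1$}

We identify the point $(t,|t|^\alpha)$ with $t$. The projection $\pi_0$ is one-to-one on $\Gamma$. For $\theta\ne0$, $\pi_\theta$ is a multiple of $h_m(t)=|t|^\alpha-mt$, where $m=-\cot\theta$. Let $m_1\neq m_2$ correspond to $\theta_1,\theta_2$.

\subsection{Uniqueness}
For slopes of the same sign, this half of (iii) is essentially the proposition on cusps in \cite{JK}. We include a short proof. Let $\mu\neq0$ be invisible, with support $K$. Some $m_j$ is nonzero, so $K$ is compact by Lemma \ref{lem:single}.

Suppose that $m_1m_2\leq0$. By symmetry we may assume $m_1>0\geq m_2$. Let $H=\max_K|t|>0$. Lemma \ref{lem:single} applied to $h_{m_1}$ near $-H$ shows that $-H\notin K$. Applied to $h_{m_2}$ near $H$, it then shows that $H\notin K$, a contradiction.

If $m_1m_2>0$, symmetry and scaling reduce us to $m_1=m\in(0,1)$ and $m_2=1$. Suppose that $m\leq\alpha$. Lemma \ref{lem:single} for $h_1$ gives $K\subset(-\infty,1]$. Since $h_m$ is increasing on $[0,1]$, the same lemma shows that $-s=\min K$ is negative, and that $h_m\leq h_m(-s)$ on $K$. For $t\in K\cap[0,1]$ we get
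$$h_1(t)\leq h_m(t)\leq h_m(-s)<h_1(-s).$$
This contradicts Lemma \ref{lem:single} for $h_1$ near $-s$.

It remains to show that uniqueness fails when $\alpha<m<1$.

\subsection{Notation}
Put $\beta=1-\alpha$ and write $m=1-\beta\kappa$, so that $0<\kappa<1$. We take
$$Y=g(t)=\frac{|t|^\alpha-t}{\beta},\qquad X=f(t)=\frac{|t|^\alpha-mt}{\beta}=g(t)+\kappa t.$$
For $t>0$, both functions are concave, $f(t)=m^{-\alpha/\beta}g(m^{1/\beta}t)$, and
\begin{equation}\label{eq:euler}
tg'(t)=\alpha g(t)-t,\qquad tf'(t)=\alpha f(t)-mt .
\end{equation}
On $(0,\infty)$, $g$ attains its maximum $y_*=b/\alpha$ at $b=\alpha^{1/\beta}$, and $f$ attains its maximum at $b_1=bm^{-1/\beta}\in(b,1)$. Note that $g(1)=0$, $g'(1)=-1$ and $g'(b_1)=-\kappa$.

Let $\sigma$ be the decreasing involution of $[0,1]$ that preserves $g$. Let $\tau$ be the decreasing involution of $[0,m^{-1/\beta}]$ that preserves $f$. Set
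$$t_0=\tau1,\qquad y_0=g(t_0),\qquad y_1=g(b_1),\qquad z(t)=g(\tau t).$$
The function $z$ increases from $0$ to $y_1$ on $[t_0,b_1]$. Expressing $t\in(0,1)$ in terms of $v=-g'(t)$ gives
\begin{equation}\label{eq:J}
g(t)=\frac{y_*}{J(v)},\qquad J(v)=\frac{(1-\beta v)^{1/\beta}}{1-v},\qquad \frac{J'(v)}{J(v)}=\frac{\alpha v}{(1-v)(1-\beta v)}.
\end{equation}
Finally, let $c_-\le c_+$ be the two numbers $1$ and $2(1+\beta)/3$. Thus $c_+=1$ if $\alpha\geq1/2$, and $c_-=1$ if $\alpha\leq1/2$.

\begin{lemma}\label{lem:slopes}
For $0<t<b$ and for $0<t<b_1$ respectively,
$$c_-\leq\frac1{|g'(\sigma t)|}-\frac1{g'(t)}\leq c_+,\qquad \frac{c_-}m\leq\frac1{|f'(\tau t)|}-\frac1{f'(t)}\leq\frac{c_+}m .$$
On these intervals $|\sigma'|>1$ and $|\tau'|>1$, and moreover $tg'(t)<\sigma t\,|g'(\sigma t)|$ and $tf'(t)<\tau t\,|f'(\tau t)|$. In particular $t\,\sigma t\leq b^2$.
\end{lemma}

\begin{proof}
By scaling it is enough to treat $g$. Let $A=g'(t)$, $B=|g'(\sigma t)|$ and $c=1/B-1/A$. Put $p(u)=u(u+1)(u+\beta)$ and $q(u)=u(u-1)(u-\beta)$. By \eqref{eq:J}, the equality $J(-A)=J(B)$ reads
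$$\int_{1/A}^\infty\frac{du}{p(u)}=\int_{1/A}^\infty\frac{du}{q(u+c)},$$
with $u+c>1$ on the range of integration. Now
$$q(u+1)-p(u)=(1-2\beta)u(u+1),$$
$$q\bigl(u+\tfrac23(1+\beta)\bigr)-p(u)=\tfrac2{27}(1+\beta)(2-\beta)(2\beta-1).$$
Hence $q(u+c_-)\leq p(u)\leq q(u+c_+)$ for $u>0$. As $q$ increases on $(1,\infty)$, this forces $c_-\leq c\leq c_+$.

It follows that $|\sigma'|=A/B>1$, and so $t+\sigma t>2b\geq2\alpha g(t)$. By \eqref{eq:euler}, this is the inequality $tA<\sigma t\,B$. It implies that $t\,\sigma t$ increases on $(0,b)$.
\end{proof}

\subsection{Three expanding moves}
We list each move by the points it visits.
\begin{itemize}
\item $U$ visits $t,-s$, where $0<t<b$, $s>0$ and $f(-s)=f(t)$. Here $s<t$. The end map is increasing on $(0,y_*)$, and $U(g(t))=g(t)+\kappa(s+t)$.
\item $S$ visits $t,\tau t$, where $t\in(t_0,b)$ or $t\in(\max(t_0,b),b_1)$. The end map is $g(t)\mapsto z(t)=g(t)-\kappa(\tau t-t)$.
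\item If $t_0<b$, $R$ visits $\tau t,t,\sigma t,\tau\sigma t$, where $b<t<\min(\sigma t_0,b_1)$. The end map is $z(t)\mapsto z(\sigma t)$.
\end{itemize}
The move $U$ is upward, and it is the only one that visits the left branch. The moves $S$ and $R$ are downward, with positive end maps.

\begin{lemma}\label{lem:expand}
These moves are expanding for the weight $y^{-1/\alpha}$.
\end{lemma}

\begin{proof}
{\sl The move $U$.} Let $y=g(t)$, $T=t^{-\beta}$ and $L=s^{-\beta}$, so that $L>T>1/\alpha$. Then
\begin{equation}\label{eq:U}
\frac{U(y)}y=\frac{T-m}{T-1}\cdot\frac{L+1}{L+m},\qquad U'(y)=\frac{\alpha T-m}{\alpha T-1}\cdot\frac{\alpha L+1}{\alpha L+m}.
\end{equation}
Therefore $\log U'(y)-\frac1\alpha\log(U(y)/y)$ equals
$$\int_m^1\left(\frac{\beta v}{(\alpha T-v)(\alpha T-\alpha v)}-\frac{\beta v}{(\alpha L+v)(\alpha L+\alpha v)}\right)dv>0.$$

{\sl The move $S$.} The weight is decreasing, so it suffices to check that $|g'(\tau t)\tau'(t)|>|g'(t)|$. For $t>b$, use $|g'(\tau t)|>\kappa>|g'(t)|$ and $|\tau'|>1$. For $t<b$, use $|\tau'(t)|=f'(t)/|f'(\tau t)|$ together with $f'(t)>g'(t)$ and $|g'(\tau t)|>|f'(\tau t)|$.

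{\sl The move $R$.} Let $N(t)=tz'(t)z(t)^{-1/\alpha}$. The expansion factor is
$$\frac{N(\sigma t)}{N(t)}\cdot\frac{t|\sigma'(t)|}{\sigma t},$$
and the second quotient exceeds $1$ by Lemma \ref{lem:slopes}. So it suffices to show that $N$ is non-increasing on $(t_0,b_1)$.

Write $\bar t=\tau t$, $x=f(t)$, $P=\alpha x-mt$ and $Q=m\bar t-\alpha x$. By \eqref{eq:euler} and Lemma \ref{lem:slopes}, $0<P<Q$ and $N=(P/Q)(\bar t-\alpha z)z^{-1/\alpha}$. Put
$$d=\alpha x\Bigl(\frac1P-\frac1Q\Bigr)>0,\qquad u=\frac{\bar t}{\alpha z}-1>\frac{Q}{\alpha x}.$$
Let a dot denote differentiation with respect to $\log\bar t$. Then $\dot x=-Q$, $\dot t=-tQ/P$ and $\dot z=-\alpha uz$. Consequently
$$\dot P=-(1+\alpha)Q+\alpha xQ/P,\qquad \dot Q=(1+\alpha)Q+\alpha x,$$
and we obtain
$$\frac{\dot N}N=1+\alpha+u+\frac1u-\Bigl(1+\frac QP\Bigr)(1+\alpha-d).$$
This is positive if $d\geq1+\alpha$. Otherwise we use $1+Q/P\leq2+du$. The resulting lower bound decreases with $\alpha$, so we may replace $\alpha$ by $1$:
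$$\frac{\dot N}N\geq2+u+\frac1u-(2+du)(2-d)=\frac{(u-1-du)^2}{u}\geq0 .$$
Since $\bar t$ decreases with $t$, the lemma follows.
\end{proof}

\subsection{The upward move cannot jump over the downward ones}
Set $E=\alpha/2$ if $\alpha\leq1/2$, and $E=1/3$ if $\alpha>1/2$.

\begin{lemma}\label{lem:step}
If $0<t<b$, $y=g(t)$ and $B=|g'(\sigma t)|$, then $U(y)/y<1+E\kappa/B$.
\end{lemma}

\begin{proof}
Let $a=1+g'(t)$, so that $\alpha T=\alpha+\beta a$. By \eqref{eq:U} and $L>T$,
$$\frac{U(y)}y-1<\frac{2T(1-m)}{(T-1)(T+m)}=\frac{2\kappa}{\Theta},\qquad \Theta=\frac a\alpha+\frac{ma}{\alpha+\beta a}.$$
With $c$ as in the proof of Lemma \ref{lem:slopes}, the Cauchy-Schwarz inequality gives
$$\frac aB=\frac1B+\frac1{1-cB}\geq(1+\sqrt{c_-})^2 .$$
If $\alpha\leq1/2$, we get $\Theta>4B/\alpha$, as required.

If $\alpha>1/2$, then $(1+\sqrt{c_-})^2\geq k:=\frac{13}4+\frac32\beta$, by concavity in $\beta\in[0,1/2]$. Since $\Theta$ increases with $a$, and $kB\leq4$ and $m>\alpha$,
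$$\frac\Theta B\geq k\Bigl(\frac1\alpha+\frac\alpha{1+3\beta}\Bigr)=6+\frac{2-23\beta+91\beta^2+6\beta^3}{4\alpha(1+3\beta)}>6 .$$
The last step holds because $23^2<8\cdot91$.
\end{proof}

\begin{lemma}\label{lem:cover}
There are $0<y_-<y_+\leq y_*$ such that $U(y_-)<y_+$ and $(y_-,y_+)$ is covered by the domains of $S$ and $R$.
\end{lemma}

\begin{proof}
Let $w=1-\kappa=|f'(1)|$, and note that $m=w+\alpha\kappa$. We distinguish four cases.

\smallskip
\noindent{\bf First case.} {\sl $t_0\geq b$.}

The domain of $S$ is $(y_1,y_0)$. By Lemma \ref{lem:step} with $B=\kappa$, it suffices to prove $y_0/y_1\geq1+E$.

Write $c=c_-$ and define $\xi$ by $1/w=1/(m\xi)+c/m$. Lemma \ref{lem:slopes} gives $0<m\xi\leq f'(t_0)\leq\kappa$. From $m=w+\alpha\kappa$ we get
\begin{equation}\label{eq:xi}
\frac{\xi}{1+c\xi}+\alpha\xi\leq1,\qquad\text{that is,}\qquad\alpha\xi(1+c\xi)\leq1-\eta\xi,
\end{equation}
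where $\eta=1-c$. Since $J$ increases on $[0,1)$,
$$\frac{y_0}{y_1}=\frac{J(\kappa)}{J(\kappa-f'(t_0))}\geq\frac{J(\kappa)}{J(\kappa-m\xi)}=\frac{2+c\xi}{(1+\beta\xi)^{1/\beta}}.$$
Write $(1+\beta\xi)^{1/\beta}=1+\xi+\alpha\xi^2/2+r$.

If $\alpha\leq1/2$, then $c=1$ and $r\leq0$. By \eqref{eq:xi},
$$\Bigl(1+\frac\alpha2\Bigr)\Bigl(1+\xi+\frac{\alpha\xi^2}2\Bigr)\leq1+\xi+\frac12+\frac\alpha2+\frac\alpha4<2+\xi ,$$
which is what we need.

If $\alpha>1/2$, then $3\eta=1-2\beta$, and the third derivative of $(1+\beta u)^{1/\beta}$ is at most $3\alpha\eta e^{3\eta u}$ for $u\geq0$. Integrate three times, then use \eqref{eq:xi} in each of the last three steps:
\begin{align*}
2r&\leq6\alpha\eta\xi^3\sum_{n\geq0}\frac{(3\eta\xi)^n}{(n+3)!}\leq\frac{\alpha\eta\xi^3}{1-\eta\xi}\\
&\leq\frac{\eta\xi^2}{1+c\xi}\leq\eta\xi(1-\alpha\xi)\leq1-\alpha\xi-\alpha\xi^2 .
\end{align*}
Hence $(1+\beta\xi)^{1/\beta}\leq\frac32+\frac12(1+\beta)\xi=\frac34(2+c\xi)$, and $y_0/y_1\geq4/3$.

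\smallskip
\noindent{\bf Second case.} {\sl $t_0<b$ and $\kappa\leq1/e$.}

The first branch of $S$ has domain $(y_0,y_*)$. Since $f(t_0)=\kappa$, we have $U(y_0)=\kappa(1+s)$, where $s^\alpha+ms=\beta\kappa$. So $s<\beta/2$. Also
$$-\log y_*=\frac\alpha\beta\log\frac1\alpha=1-\sum_{n\geq1}\frac{\beta^n}{n(n+1)}\leq1-\frac\beta2 .$$
Therefore $U(y_0)<(1+\beta/2)/e<y_*$.

\smallskip
From now on, $t_0<b$ and $\kappa>1/e$. Put
$$y_2=z(b),\qquad B=|g'(\tau b)|<1,\qquad\ffi=\frac m{m+c_+\kappa}.$$
Since $f'(b)=\kappa$, Lemmas \ref{lem:slopes} and \ref{lem:step} give
\begin{equation}\label{eq:y2}
B\geq\kappa(1+\ffi),\qquad \frac{U(y_2)}{y_2}<1+\frac E{1+\ffi}.
\end{equation}
In particular $w>\kappa\ffi$, so $m>\kappa(\ffi+\alpha)$ and $\ffi>(\ffi+\alpha)/(\ffi+\alpha+c_+)$. This means $\ffi^2+(\alpha+c_+-1)\ffi>\alpha$. The coefficient of $\ffi$ equals $\alpha$ if $\alpha\geq1/2$, and is at most $1/2$ otherwise. It follows that
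\begin{equation}\label{eq:phi}
\ffi>\min(\alpha,1/2).
\end{equation}

\noindent{\bf Third case.} {\sl In addition, $\sigma t_0>b_1$.}

Then $y_0<y_1$. The domains $(y_2,y_1)$ of $R$ and $(y_0,y_*)$ of $S$ cover $(y_2,y_*)$, so we must show that $U(y_2)<y_*$.

If $\alpha>1/2$, then $m\geq1-\kappa/2$ and $B\geq4\kappa/(2+\kappa)>3/5$. By \eqref{eq:J}, \eqref{eq:y2} and \eqref{eq:phi},
$$\frac{y_*}{y_2}=J(B)\geq\frac{(1-B/2)^2}{1-B}>\frac{49}{40}>\frac{11}9>\frac{U(y_2)}{y_2}.$$

If $\alpha\leq1/2$, then $b_1/b\geq(1-\kappa/2)^{-2}>(1-\frac1{2e})^{-2}>3/2$. Lemma \ref{lem:slopes} gives $\tau b>2b_1-b>2b$, and then $\sigma\tau b<b/2$. Hence
$$U(y_2)-y_2<2\kappa\,\sigma\tau b<\kappa(\tau b-b)=y_*-y_2 .$$

\noindent{\bf Fourth case.} {\sl In addition, $\sigma t_0\leq b_1$.}

The domain of $R$ is $(y_2,y_3)$, where $y_3=z(\sigma t_0)$. For $y\in(y_0,y_*)$, let $t_1<b<t_2$ be the positive solutions of $g(t)=y$, and put $Z_i(y)=z(t_i)$. Then
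$$y_2=\int_{y_0}^{y_*}Z_1'\,dy,\qquad y_3-y_2=\int_{y_0}^{y_*}|Z_2'|\,dy .$$
We have $z'(t)=f'(t)+\kappa f'(t)/|f'(\tau t)|$, so Lemma \ref{lem:slopes} gives
$$f'+\kappa\leq z'\leq f'/\ffi+\kappa .$$
Let $\lambda=\kappa/|g'(t_2)|\geq1$. The lower bound gives $|Z_2'|\geq2\lambda-1\geq\lambda$. By Lemma \ref{lem:slopes} again, $\kappa/g'(t_1)\leq\lambda-\kappa c_-\leq\lambda-1/6$. So the upper bound gives
$$Z_1'\leq\frac{\lambda+5/6}{\ffi}+\lambda-\frac16 .$$
By \eqref{eq:phi}, this is at most $9\lambda/2$ if $\alpha>1/2$, and at most $(1+2/\alpha)\lambda$ if $\alpha\leq1/2$. In both cases $Z_1'\leq(1+\ffi)|Z_2'|/E$. Integrating, $y_3/y_2\geq1+E/(1+\ffi)$, and \eqref{eq:y2} yields $U(y_2)<y_3$.
\end{proof}

\begin{proof}[End of the proof of (iii)]
Choose $y>y_-$ with $U(y)<y_+$. Cut $[y,U(y)]$ into finitely many intervals, each with closure inside the domain of one downward move. Let $a\in(0,y)$ be a lower bound for the corresponding end maps, and use $U$ on $[a,y)$. By Lemma \ref{lem:expand}, Lemma \ref{lem:moves} applies on $[a,U(y)]$.
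\end{proof}

\section{Curves of class $C^1$}\label{sec:c1}

The $C^1$ embeddings $\gamma:\T=\R/\Z\to\R^2$ form a Baire space, in which the non-convex curves form a non-empty open set. Part (iv) therefore follows from the next theorem, applied to a countable dense set of pairs.

\begin{theorem}
Fix $\theta_1\neq\theta_2$. The embeddings $\gamma$ with $(\theta_1,\theta_2)\in\ee(\gamma(\T))$ form a residual set.
\end{theorem}

\begin{proof}
Write $\gamma=(x,y)$ in the coordinates $X,Y$. We regard $x(s)$ and $y(s)$ as points of two disjoint copies of $\R$. For a function $u$ on $\R\sqcup\R$, put $\partial_\gamma u(s)=u(x(s))-u(y(s))$.

Let $\phi\in C(\T)$ with $|\phi|\leq1$, and let $\eta>0$. Let $O(\phi,\eta)$ be the set of $\gamma$ for which some continuous $u$ satisfies
$$\|\partial_\gamma u\|_\infty<3,\qquad\|\partial_\gamma u-\phi\|_1<\eta .$$
This set is open. Suppose that $\gamma\in O(\phi,1/n)$ for all $n$ and all $\phi$ in a countable dense subset of the unit ball. The density of an invisible measure annihilates every $\partial_\gamma u$. By dominated convergence it annihilates every such $\phi$, so it vanishes.

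It remains to prove that $O(\phi,\eta)$ is dense. Fix $\gamma_0$ and a small $\delta>0$. Let $V\subset\R\sqcup\R$ be the union of two compact intervals whose interiors contain the projections of all curves near $\gamma_0$.

\smallskip
\noindent{\bf Step 1: a polygon.}
Choose a piecewise affine closed curve $\gamma_1$ and a function $\phi_1$, constant on its sides, such that
$$|\gamma_1-\gamma_0|+|\gamma_1'-\gamma_0'|<\delta,\qquad|\phi_1|\leq1,\qquad|\phi_1-\phi|<\delta .$$
We may arrange that the slopes $\lambda_i$ of the sides are finite and nonzero, and that the numbers $\log|\lambda_i|$ are rationally independent. Make $V$ a graph by joining $x(s)$ to $y(s)$ for each $s$, and write $\partial=\partial_{\gamma_1}$.

A closed path in this graph starts at a fixed point of an affine map of slope $\prod\lambda_i^{n_i}$, where $n_i$ is the signed number of times it uses side $i$. After discarding countably many components, all closed paths therefore have all $n_i=0$. So the signed sum of $\phi_1$ along each of them is zero.

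The components lie in orbits of a countable solvable group, generated by the involutions of $\R\sqcup\R$ that the sides induce. The orbit relation of a non-singular action of a countable amenable group is, off a null set, an increasing union of Borel equivalence relations with finite classes \cite{CFW}. So, given $\eps>0$, there is a Borel partition of almost all of $V$ into finite subsets of components, such that $x(s)$ and $y(s)$ are in the same class for $s$ outside a set of measure $\eps$.

Let $r(v)$ be the first element of the class of $v$, viewed as a real number. Summing $\phi_1$ with signs along paths from that element to $v$ gives a Borel function $g$ with $\partial g=\phi_1$ outside the exceptional set. The same holds for $g_N=g+Nr$. The function $r$ is affine and non-constant on each of countably many Borel pieces. By the Riemann-Lebesgue lemma, for every piecewise continuous periodic $F$,
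\begin{equation}\label{eq:weak}
F(g_N)\to\text{the mean of }F\quad\text{weak-$*$, as }N\to\infty .
\end{equation}

\noindent{\bf Step 2: a test function and a weight.}
Let $\Lambda$ be the $1$-Lipschitz function of period $P$ with $\Lambda(t)=t$ on $[-P/4,P/4]$. Let $w(t)=C-\delta\operatorname{dist}(t,P\Z)$, with $C$ chosen so that $e^w$ has mean $1$. Fix $P$, depending only on $\delta$, so large that the set where $\operatorname{dist}(t,P\Z)>P/4-1$ contributes less than $\delta$ to this mean. Put
$$u=\Lambda(g_N),\qquad\omega=w(g_N).$$
Outside the exceptional set we have $|\partial u|\leq1$ and $|\partial\omega|\leq\delta$. There we also have $\partial u(s)=\phi_1(s)$ whenever $\operatorname{dist}(g_N(x(s)),P\Z)\leq P/4-1$. By \eqref{eq:weak}, for large $N$,
\begin{equation}\label{eq:good}
\int_\T|\partial u-\phi_1|\,e^{\omega(x(s))}\,ds\leq2\delta+O(\eps).
\end{equation}
Also for large $N$, the primitives of $e^\omega-1$ on $V$ and of $e^{\omega(x(s))}-1$ on $[0,1]$, started at the left endpoints, are uniformly $O(\eps)$. Here and below, the constants in $O(\eps)$ depend on $\delta$ and $\gamma_1$, but not on $N$ or $\eps$.

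\smallskip
\noindent{\bf Step 3: regularization.}
By Lusin's theorem, we can make $u$ and $\omega$ continuous by changing them on a set of measure $\eps$, without increasing their bounds. Mollify $\gamma_1$ with an even kernel of width $\eps$. This gives a $C^1$ curve $\gamma_2$ that equals $\gamma_1$ away from the corners.

Let $\Sigma$ be the compact set of those $s$ that are within $\eps$ of a corner, or satisfy $|\partial u|\geq3/2$ or $|\partial\omega|\geq2\delta$. It has measure $O(\eps)$. Fix an integer $n\geq2\|\Lambda\|_\infty+\|w\|_\infty/\delta$. Choose successively continuous functions $\chi_1,\dots,\chi_n:V\to[0,1]$, with supports of measure $O(\eps)$, such that
\begin{itemize}
\item $\chi_1=1$ on both projections of $\gamma_2(\Sigma)$;
\item $\chi_{j+1}=1$ on $\operatorname{supp}\chi_j$ and on its neighbors in the graph.
\end{itemize}
Then $\chi=1-\frac1n\sum\chi_j$ satisfies $|\partial\chi|\leq1/n$ and vanishes on the projections of $\gamma_2(\Sigma)$. After replacing $u,\omega$ by $\chi u,\chi\omega$, we have
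$$|\partial_{\gamma_2}u|\leq2,\qquad|\partial_{\gamma_2}\omega|\leq3\delta\qquad\text{on all of }\T .$$
All these changes affect sets of measure $O(\eps)$. So \eqref{eq:good} and the bounds on the primitives remain true for $\gamma_2$, which we now write as $(x,y)$.

\smallskip
\noindent{\bf Step 4: the deformation.}
On each interval of $V$, let $h$ be the primitive of $e^\omega$ that fixes the left endpoint. Let
$$\psi(s)=\frac1Z\int_0^se^{\omega(x(t))}\,dt,\qquad Z=\int_0^1e^{\omega(x(t))}\,dt=1+O(\eps).$$
Both $h$ and $\psi$ are $C^1$ diffeomorphisms, uniformly within $O(\eps)$ of the identity. Define $\gamma$ by $\gamma(\psi(s))=\bigl(h(x(s)),h(y(s))\bigr)$. Then
$$\gamma'(\psi(s))=Z\,\bigl(x'(s),\,e^{-\partial_{\gamma_2}\omega(s)}\,y'(s)\bigr).$$
For small $\eps$, the $C^1$ distance from $\gamma$ to $\gamma_0$ is therefore at most $C(\gamma_0)\delta$.

Finally $\partial_\gamma(u\circ h^{-1})\circ\psi=\partial_{\gamma_2}u$. So $\|\partial_\gamma(u\circ h^{-1})\|_\infty\leq2$, and \eqref{eq:good} gives $\|\partial_\gamma(u\circ h^{-1})-\phi\|_1\leq5\delta$ for small $\eps$. Thus $\gamma\in O(\phi,\eta)$ once $\delta$ is small enough.
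\end{proof}

\end{document}
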